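\documentclass[12pt,twoside]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newcommand{\A}{{\cal A}}
\newcommand{\B}{{\cal B}}
\newcommand{\G}{{\cal G}}
\newcommand{\Hh}{{\cal H}}
\newcommand{\Po}{{\cal P}}
\newcommand{\Inv}{{\cal I}}
\newcommand{\Def}{{\rm Def}}
\newcommand{\Alt}{{\rm Alt}}
\newcommand{\Prob}{{\rm Prob}}
\newcommand{\supp}{{\rm supp}\,}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}

\title{The Ellis groups in $n$-dependent theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Assume $G$ is a group definable in a model $M$ of an $n$-dependent theory. We prove that the Ellis group of $S_{ext,G}(M)$ has a normal series of length $n$ whose quotients are compact Hausdorff groups in the $\tau$-topology. The bound is sharp, and its case $n=1$ is the revised Newelski conjecture. If the flow carries an invariant measure, then its minimal subflows are generically injective extensions of distal flows, and the Ellis group is the largest group quotient of $S_{ext,G}(M)$. We deduce that if $M\prec N$ and $S_{ext,G}(N)$ carries an invariant measure (for example, if $G$ is solvable), then the Ellis group over $M$ embeds canonically as a closed subgroup into the Ellis group over $N$.
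\end{abstract}

\section*{Introduction}

Assume $T$ is a complete theory and $G=G(M)$ is a group defined without parameters in a model $M$ of $T$. The ultrafilters of externally definable subsets of $G$ form a $G$-flow $S_{ext,G}(M)$, which is also a compact semigroup. Its minimal left ideals are unions of copies of a single group, the Ellis group of $G$ over $M$. Newelski \cite{ne1,ne2} proposed this group as a replacement for the group of generic types of a stable group. This raises two problems. What kind of group is it? How does it change when $M$ is replaced by a larger model $N$?

For arbitrary $T$ the second problem has been studied under strong assumptions on the flow over $N$, and for a special class of extensions called $*$-elementary. Newelski \cite{ne2} showed that if $S_{ext,G}(N)$ has only one minimal left ideal, then the Ellis group over $M$ is a subquotient of the Ellis group over $N$. Malinowski and Newelski \cite{mn} showed that it is a closed subgroup if the minimal left ideals of $S_{ext,G}(N)$ are groups.

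Answers that follow from a property of $T$ have come mainly from NIP. Chernikov and Simon \cite{cs} identified the Ellis group of a definably amenable NIP group with $G/G^{00}$. Krupi\'nski and Pillay conjectured that the Ellis group of every NIP group is Hausdorff in the $\tau$-topology. This ``revised Newelski conjecture'' was proved by Chernikov, Gannon and Krupi\'nski \cite{cgk} for countable models and by Basso and Zucker \cite{bz} in general. Both proofs rest on Glasner's structure theorem for tame flows \cite{gl2}. See \cite{hk,yz} for further recent work.

NIP is the first level of Shelah's hierarchy of $n$-dependent theories \cite{sh,cpt}. The higher levels contain, for example, generic multilinear forms \cite{ch}. In this paper we address both problems on every level. Assume $T$ is $n$-dependent and $\G$ is the Ellis group of $G$ over $M$. We prove the following.
\begin{itemize}
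\item[(A)] The $\tau$-derived series of $\G$ reaches the trivial group in at most $n$ steps. So $\G$ is an iterated extension of $n$ compact Hausdorff groups (Theorem \ref{A}).
\item[(B)] If $S_{ext,G}(M)$ carries an invariant measure, then each of its minimal subflows is a generically injective extension of a distal flow, and this distal flow is $\G$ (Theorem \ref{B}).
\item[(C)] If $N$ is any elementary extension of $M$ and $S_{ext,G}(N)$ carries an invariant measure, then $\G$ embeds canonically as a closed subgroup into the Ellis group over $N$ (Theorem \ref{C}).
\end{itemize}
In (A) nothing is assumed about $G$. The measures in (B) and (C) exist over all models when $G$ is virtually solvable or $T$ is $\aleph_0$-categorical. For $n=1$ the three statements are known by the work cited above, but our proofs do not use that work. For each $n\geq 2$ we give an abelian example where (A) needs exactly $n$ steps and $|\G|=2^{2^{|M|}}$. So for $n\geq 2$ the embedding in (C) cannot be improved to an isomorphism. As an application we show that the additive group of an infinite field definable in an $n$-dependent theory has an invariant external type.

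We derive (A) and (B) from theorems on flows of arbitrary groups. For $\mathbb Z$-flows, sharper forms of the theorem behind (B), with nilsystems in place of distal flows, are due to Dong, Donoso, Maass, Shao and Ye \cite{ddmsy} and to Qiu \cite{qiu}. For tame flows of arbitrary groups see \cite{gl2}. The idea of getting independence from saturated spaces of cubes comes from the work on $\mathbb Z$-flows (see also \cite{cai}). Since our groups are not commutative, we obtain saturation in other ways. One uses the $\tau$-topology. The other combines the iterated relative products of Host and Kra \cite{hostkra} with a semicontinuity argument of McMahon \cite{mcm}. The embedding in (C) is given by coheirs, as in \cite{mn}. The main theorem of \cite{mn} is a special case of our Theorem \ref{transfer}.

\section{Preliminaries}

Assume $G$ is a discrete group. A $G$-flow is a compact Hausdorff space $X$ on which $G$ acts by homeomorphisms. Products of flows carry the diagonal action. A measure is a Radon probability measure, and $\Prob(X)$ is the flow of measures on $X$, with the weak$^*$ topology. We write $\lambda(F)$ for $\int F\,d\lambda$, and $[m]$ for $\{1,\dots,m\}$.

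The Ellis semigroup $E(X)$ is the closure of the image of $G$ in $X^X$. It is left-continuous, meaning that $p\mapsto pq$ is continuous for each $q$. It acts on all subflows, factors and powers of $X$, and equivariant continuous maps between these commute with the action. We use the following classical facts.

\begin{fact}[\cite{aus,gl1}]\label{ellis}
Let $I$ be a minimal left ideal in $E(X)$. Then $I$ contains an idempotent $u$, and for any such $u$ the following hold.\\
(1) $I$ is a minimal flow, $pu=p$ for $p\in I$, and $\G=uI$ is a group with identity $u$. Up to isomorphism, the flow $I$ and the group $\G$ depend only on $X$.\\
(2) For $\gamma\in\G$ the map $p\mapsto p\gamma$ is an automorphism of the flow $I$. It has no fixed points if $\gamma\neq u$.\\
(3) If $v\in E(X)$ is an idempotent, then $x$ and $vx$ are proximal for all $x\in X$. If $y,y'$ are proximal points of a minimal factor of $X$, then $y'=vy$ for some idempotent $v\in E(X)$.\\
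(4) In a distal flow all orbit closures are minimal and idempotents act trivially. Every minimal flow has a largest distal factor.
\end{fact}

We call $\G$ the Ellis group of $X$. For $B\subseteq\G$ let $\Gamma(B)$ be the closure of $\{(p,p\beta):p\in I,\ \beta\in B\}$ in $I^2$. It is $G$-invariant, hence $E(X)$-invariant. The $\tau$-topology on $\G$ is given by the closure operator
$$cl_\tau(B)=\{\gamma\in\G:(u,\gamma)\in\Gamma(B)\}.$$
This agrees with the usual definition by the circle operation.\footnote{That definition is $cl_\tau(B)=\G\cap(u\circ B)$. If $g_t\to u$ and $g_t\beta_t\to\gamma$ with $\beta_t\in B$, then $(g_tu,g_tu\beta_t)\to(u,\gamma)$. Conversely, $Gu$ is dense in $I$, so $(u,\gamma)\in\Gamma(B)$ gives nets with $(g_tu,g_t\beta_t)\to(u,\gamma)$ and $g_t\to w\in E(X)$. Then $wu=u$ and $\gamma\in w\circ(uB)\subseteq (wu)\circ B$.} For a $\tau$-closed subgroup $F\leq\G$ let
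$$F^{(1)}=\bigcap\{cl_\tau(V): V\mbox{ is a $\tau$-neighbourhood of $u$ in }F\}.$$
This group is often denoted by $H(F)$.

\begin{fact}[\mbox{\cite[Chapter IX]{gl1}, \cite[Chapter 14]{aus}; see also \cite{kp,cgk}}]\label{tau}
The $\tau$-topology is compact and $T_1$, and multiplication in $\G$ is separately $\tau$-continuous. If $F\leq\G$ is $\tau$-closed, then $F^{(1)}$ is a $\tau$-closed normal subgroup of $F$ and $F/F^{(1)}$ is a compact Hausdorff topological group.
\end{fact}

The $\tau$-derived series is defined by $\G^{(0)}=\G$ and $\G^{(k+1)}=(\G^{(k)})^{(1)}$. Its terms are normal in $\G$, because conjugations are $\tau$-homeomorphisms.

\begin{lemma}\label{graph}
(1) If $O\subseteq I^2$ is open, then $\{\gamma\in\G:(p,p\gamma)\in O\mbox{ for some }p\in I\}$ is $\tau$-open.\\
(2) If $p_t\in I$, $\gamma_t\in\G$ and $(p_t,p_t\gamma_t)\to(p,q)$ in $I^2$, then $\gamma_t$ $\tau$-converges to $(up)^{-1}(uq)$.
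\end{lemma}
\begin{proof}
(1) Let $B$ be the complement of this set. Then $\Gamma(B)\cap O=\emptyset$. If $(u,\gamma)\in\Gamma(B)$, then $(p,p\gamma)\in\Gamma(B)$ for all $p\in I$, so $\gamma\in B$.

(2) Let $B$ be a $\tau$-closed set containing $\gamma_t$ for cofinally many $t$. Then $(p,q)\in\Gamma(B)$. Multiplying on the left by $(up)^{-1}$ we get $(up)^{-1}(uq)\in B$.
\end{proof}

Let $\A$ be a Boolean algebra of subsets of $G$ invariant under left translations. Its Stone space $S(\A)$ is a $G$-flow in which the principal ultrafilters $\hat g$, $g\in G$, are dense. The algebra is $d$-closed if $\{g:g^{-1}A\in p\}\in\A$ for all $A\in\A$ and $p\in S(\A)$. In that case $S(\A)$ is a left-continuous semigroup with product $pq=\lim_{\hat g\to p}gq$, and it is isomorphic to $E(S(\A))$ as a flow and as a semigroup \cite[Fact 1.3]{mn}.

\medskip
{\bf The combinatorial set-up} We are given groups $G\leq H$ and $d$-closed algebras $\A$ on $G$ and $\B$ on $H$ with $\{B\cap G:B\in\B\}=\A$. We are also given a Boolean homomorphism $A\mapsto A^{\#}$ from $\A$ to $\B$ that commutes with left translations by elements of $G$. These assumptions are weaker than those of \cite{mn}, where $G\prec H$ is required. Define continuous $G$-maps $j:S(\A)\to S(\B)$ and $r:S(\B)\to S(\A)$ by
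$$j(p)=\{B\in\B:B\cap G\in p\},\qquad r(y)=\{A\in\A:A^{\#}\in y\}.$$
The map $j$ is injective, and $j(p)$ is the coheir of $p$. The next lemma corresponds to \cite[Proposition 2.9(2), Corollary 2.11]{mn}.

\begin{lemma}\label{coheir}
For $p,q\in S(\A)$ and $y\in S(\B)$ we have $j(pq)=j(p)j(q)$ and $r(j(p)y)=p\,r(y)$.
\end{lemma}
\begin{proof}
For $p=\hat g$ the equations say that $j$ and $r$ are equivariant. Both sides of each equation are continuous in $p$.
\end{proof}

{\bf The model theoretic set-up} Here $M\prec N$, $G=G(M)$ and $H=G(N)$. The algebras $\A=\Def_{ext,G}(M)$ and $\B=\Def_{ext,G}(N)$ of externally definable sets are $d$-closed \cite[Lemma 1.2]{ne2}, and their Stone spaces are $S_{ext,G}(M)$ and $S_{ext,G}(N)$.

Choose an $|M|^+$-saturated model $M'\succ M$ such that $tp(N/M')$ is finitely satisfiable in $M$. Every $A\in\A$ has the form $\varphi(G,b)$ with $b$ from $M'$, and we put $A^{\#}=\varphi(H,b)$. A formula over $M'$ with no solution in $M$ has none in $N$. Hence $\#$ is a well defined Boolean homomorphism, and it commutes with translations by elements of $G$. So every elementary extension fits into the combinatorial set-up.

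\section{Dependent flows}

In this section $G$ is any group and $X$ is any $G$-flow.

\begin{definition}\label{dep}
Let $n\geq 1$.\\
(1) A pair $(U_0,U_1)$ of open subsets of $X$ is $n$-independent if for every $m\geq 2$ and $\varepsilon:[m]^{n+1}\to\{0,1\}$ there are $g^k_i\in G$ and $x_i\in X$ ($k\in[n]$, $i\in[m]$) such that
$$g^1_{i_1}\cdots g^n_{i_n}x_{i_{n+1}}\in U_{\varepsilon(i_1,\dots,i_{n+1})}\quad\mbox{for all }i_1,\dots,i_{n+1}\in[m].$$
(2) $X$ is $n$-dependent if no pair of open sets with disjoint closures is $n$-independent.\\
(3) $X$ is $\omega$-dependent if each such pair fails to be $n$-independent for some $n$.
\end{definition}

Both properties pass to subflows and to the actions of subgroups of $G$. For a flow $Y$ let $\Delta_mY$ be the closure of $\{(g_1y,\dots,g_my):y\in Y,\ g_l\in G\}$ in $Y^m$. It is a subflow, and it contains $(p_1y,\dots,p_my)$ for all $y\in Y$ and $p_l\in E(Y)$. Put
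$$Q^m_1(X)=X^m,\qquad Q^m_{k+1}(X)=\Delta_mQ^m_k(X)\subseteq X^{[m]^{k+1}}.$$
Then $Q^m_{n+1}(X)$ is the closure of the set of arrays $(g^1_{i_1}\cdots g^n_{i_n}x_{i_{n+1}})$. So $(U_0,U_1)$ is $n$-independent iff for all $m$ and $\varepsilon$ the box $\prod_{\bar\imath}U_{\varepsilon(\bar\imath)}$ meets $Q^m_{n+1}(X)$.

\begin{theorem}\label{tower}
Let $\G=uI$ be the Ellis group of $X$.\\
(1) If $X$ is $n$-dependent, then $\G^{(n)}=\{u\}$.\\
(2) If $X$ is $\omega$-dependent, then $\bigcap_n\G^{(n)}=\{u\}$.\\
(3) If $X$ is $n$-dependent and $G$ is abelian, then $\G$ is nilpotent of class at most $n$.
\end{theorem}

The proof rests on the following lemma. Let $J$ be a finite set. For $\bar p\in I^J$, $s\in J$ and $\gamma\in\G$ let $\bar p[s,\gamma]$ be the tuple obtained from $\bar p$ by replacing $p_s$ with $p_s\gamma$. Given $F\leq\G$, we call a subset of $I^J$ {\em $F$-saturated} if it is closed under the maps $\bar p\mapsto\bar p[s,\gamma]$ for all $s\in J$ and $\gamma\in F$.

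\begin{lemma}\label{step}
Assume $F\leq\G$ is $\tau$-closed and $\Omega\subseteq\G^J$ is $F$-saturated. Then
$$\Omega^+=cl\{(p_1\bar\beta,\dots,p_m\bar\beta):\bar\beta\in\Omega,\ p_1,\dots,p_m\in I\}\subseteq I^{[m]\times J}$$
is $F^{(1)}$-saturated.
\end{lemma}
\begin{proof}
Let $\alpha\in F^{(1)}$, $s\in J$, $\bar\beta\in\Omega$ and $p_1,\dots,p_m\in I$. By symmetry and continuity it is enough to show that
$$\big(p_1\bar\beta[s,\alpha],\,p_2\bar\beta,\dots,\,p_m\bar\beta\big)\in\Omega^+.$$
Let $W_1\times\dots\times W_m$ be a neighbourhood of this point, with $W_l\subseteq I^J$ open. Put
$$V_l=\{\gamma\in F:\ p\bar\beta[s,\gamma]\in W_l\mbox{ for some }p\in I\}.$$
Substitute $q=p\beta_s$, which ranges over $I$ as $p$ does. The entries of $p\bar\beta[s,\gamma]$ are $q\gamma$ at place $s$ and $q\beta_s^{-1}\beta_i$ at the places $i\neq s$. So this tuple is a continuous function of the pair $(q,q\gamma)$. By Lemma \ref{graph}(1), $V_l$ is $\tau$-open in $F$.

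We have $\alpha\in V_1$ and $u\in V_2\cap\dots\cap V_m$. Since $\alpha$ lies in the $\tau$-closure of every neighbourhood of $u$ in $F$, there is $\gamma\in V_1\cap\dots\cap V_m$. The tuple $\bar\beta[s,\gamma]$ belongs to $\Omega$, and it shows that $W_1\times\dots\times W_m$ meets $\Omega^+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tower}]
For $\alpha\in\G$ consider the condition
$$(*)_n\qquad \{u,\alpha\}^{[m]^{n+1}}\subseteq Q^m_{n+1}(I)\quad\mbox{for all }m\geq 2.$$
If $\alpha\neq u$, choose $x\in X$ with $ux\neq\alpha x$ and open sets $U_0\ni ux$, $U_1\ni\alpha x$ with disjoint closures. The $G$-map $p\mapsto px$ sends $Q^m_{n+1}(I)$ into $Q^m_{n+1}(X)$. So $(*)_n$ implies that $(U_0,U_1)$ is $n$-independent.

To get (1) and (2) it is now enough to prove $(*)_n$ for $\alpha\in\G^{(n)}$. Fix $m$ and define
$$\Omega_1=\G^m,\qquad\Omega_{k+1}=\Omega_k^+\cap\G^{[m]^{k+1}}.$$
By induction, $\Omega_k$ is contained in $Q^m_k(I)$ and contains the constant tuple $\bar u$. By Lemma \ref{step} it is $\G^{(k-1)}$-saturated. Changing the entries of $\bar u$ one at a time, we see that $\Omega_{n+1}$ contains every array with entries in $\G^{(n)}$.

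(3) Let $Q=Q^m_{n+1}(I)$, and let $\Lambda$ be the group of those $\bar\gamma\in\G^{[m]^{n+1}}$ for which $Q\bar\gamma=Q$, the product being taken entrywise. Let $\gamma^{k,c}$ be the array with entry $\gamma$ where $i_k=c$ and entry $u$ elsewhere. Replacing $x_c$ by $x_c\gamma^{\pm1}$ in the arrays that generate $Q$, we see that $\gamma^{n+1,c}\in\Lambda$.

Since $Gu$ is dense in $I$, the arrays $(g^1_{i_1}\cdots g^{n+1}_{i_{n+1}}u)$ are dense in $Q$. As $G$ is abelian, $Q$ is invariant under permutations of the $n+1$ indices. Hence $\gamma^{k,c}\in\Lambda$ for all $k$. The iterated commutator of $\gamma_1^{1,c_1},\dots,\gamma_{n+1}^{n+1,c_{n+1}}$ has entry $\alpha=[\gamma_1,\dots,\gamma_{n+1}]$ at $(c_1,\dots,c_{n+1})$ and entry $u$ elsewhere. As $\bar u\in Q$, the element $\alpha$ satisfies $(*)_n$. Therefore $\alpha=u$.
\end{proof}

Theorem \ref{tower} gives no information on proximal extensions, since these do not change the Ellis group. In the presence of an invariant measure we can control them too.

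\begin{definition}
A continuous surjection $\pi:X\to Z$ of compact Hausdorff spaces is generically injective if $\pi[C_0]\cap\pi[C_1]$ is nowhere dense whenever $C_0,C_1\subseteq X$ are closed and disjoint.
\end{definition}

If $X$ is metrizable, then by the Baire theorem this means that comeager many fibers are singletons. In general, a closed subset of $X^2$ missing the diagonal is covered by finitely many rectangles with disjoint closed sides. This gives the following.

\begin{remark}\label{fiber}
If $\pi$ is generically injective and $R\subseteq X^2$ is closed and disjoint from the diagonal, then some fiber of $\pi$ contains no pair from $R$.
\end{remark}

\begin{theorem}\label{dom}
Assume $X$ is a minimal flow with an invariant measure, and let $\pi:X\to Z$ be its largest distal factor.\\
(1) If $U_0,U_1\subseteq X$ are open and $\pi[U_0]\cap\pi[U_1]$ has non-empty interior, then $(U_0,U_1)$ is $n$-independent for every $n$.\\
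(2) If $X$ is $\omega$-dependent, then $\pi$ is generically injective.
\end{theorem}

We need a definition and a lemma first. Fix an invariant measure $\mu$ on the minimal flow $X$. It has full support.

\begin{definition}\label{measured}
Let $Y$ be a flow. A subflow $Q\subseteq X\times Y$ is measured if there is a continuous $G$-map $x\mapsto\nu_x$ from $X$ to $\Prob(Y)$ such that\\
(a) $\nu_x=\nu_{x'}$ whenever $x$ and $x'$ are proximal, and\\
(b) $Q$ is the closure of $\bigcup_{x\in X}\{x\}\times\supp\nu_x$.
\end{definition}

\begin{lemma}\label{kernel}
If $Q\subseteq X\times Y$ is measured, then so is $\Delta_mQ$, regarded as a subflow of $X\times(Y\times Q^{m-1})$.
\end{lemma}
\begin{proof}
Let $\lambda_x=\delta_x\times\nu_x$. This is a measure on $Q$ depending continuously on $x$. Let $\lambda=\int\lambda_x\,d\mu(x)$. It is invariant, and by (b) its support is $Q$. Let $\Inv$ be the Boolean algebra generated by the closed invariant subsets of $Q$. For $C\subseteq Q$ write $C_x=\{y:(x,y)\in C\}$.

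\smallskip
{\em Step 1.} We claim that for $C\in\Inv$ and continuous $F:Q\to\mathbb R$ the following hold.
\begin{itemize}
\item[(i)] The function $x\mapsto\lambda_x(1_CF)$ is continuous, and its $\mu$-integral is $\lambda(1_CF)$.
\item[(ii)] $\lambda_x(C)=\lambda(C)$ for all $x\in X$.
\item[(iii)] If $x,x'$ are proximal, then $\nu_x(C_x\triangle C_{x'})=0$.
\end{itemize}
Indicators of members of $\Inv$ are linear combinations of indicators of closed invariant sets, and (iii) is preserved by Boolean operations. So we may assume that $C$ is closed and $0\leq F\leq 1$.

The function $1_CF$ is the infimum of a downward directed family of continuous functions, and Radon integrals commute with such infima. Hence $x\mapsto\lambda_x(1_CF)$ is upper semicontinuous and has integral $\lambda(1_CF)$. For $F=1$ it is also invariant, so it is constant by minimality of $X$. This gives (ii). Now $\lambda_x(1_CF)$ and $\lambda_x(1_C(1-F))$ are upper semicontinuous functions of $x$ with constant sum. So they are continuous, which gives (i).

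For (iii) choose a net $g_t\in G$ such that $g_tx$ and $g_tx'$ converge to the same point $z$. Let $h\geq 0$ be a continuous function on $Y$ with $h>1$ on $C_z$. By compactness $h>1$ on $C_w$ for all $w$ near $z$. So eventually
$$\nu_x(C_x\cup C_{x'})=\nu_{g_tx}(C_{g_tx}\cup C_{g_tx'})\leq\nu_{g_tx}(h).$$
The right hand side tends to $\nu_z(h)$. Taking the infimum over $h$ we get $\nu_x(C_x\cup C_{x'})\leq\nu_z(C_z)=\lambda(C)$. By (a) and (ii), each of $C_x$ and $C_{x'}$ has $\nu_x$-measure $\lambda(C)$. This proves (iii).

\smallskip
{\em Step 2.} We construct the new measures. Let $\Po\subseteq\Inv$ be a finite partition of $Q$. For $C\in\Po$ with $\lambda(C)>0$ let $\lambda_C$ be the normalized restriction of $\lambda$ to $C$. It is an invariant measure. Summing over these $C$, put
$$\nu^{\Po}_x=\sum_C(\nu_x|_{C_x})\times\lambda_C^{m-1}.$$
By Step 1, $x\mapsto\nu_x^{\Po}$ is a continuous $G$-map into $\Prob(Y\times Q^{m-1})$ and satisfies (a).

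Let $\lambda^{\Po}_x=\delta_x\times\nu^{\Po}_x$, a measure on $Q^m$. Let $F^{\Po}$ denote the conditional expectation of $F$ on $\Po$ with respect to $\lambda$, taken to be $0$ on null cells. For continuous $F_1,\dots,F_m$ on $Q$ we have
\begin{equation}\label{formula}
\lambda^{\Po}_x(F_1\otimes\dots\otimes F_m)=\lambda_x(F_1F_2^{\Po}\cdots F_m^{\Po}).
\end{equation}
If all $|F_l|\leq 1$, then the values of (\ref{formula}) for two partitions $\Po,\Po'$ differ by at most
$$\sum_{l\geq2}\lambda_x(|F_l^{\Po}-F_l^{\Po'}|)=\sum_{l\geq2}\lambda(|F_l^{\Po}-F_l^{\Po'}|),$$
where the equality comes from (ii). Order the partitions by refinement. Each net $(F_l^{\Po})$ consists of the projections of $F_l$ to an increasing family of subspaces of $L^2(\lambda)$, so it converges in $L^2(\lambda)$. Hence (\ref{formula}) converges uniformly in $x$. By the Stone--Weierstrass theorem, so does $\lambda_x^{\Po}(F)$ for every continuous $F$ on $Q^m$. The limit has the form $\lambda'_x=\delta_x\times\nu'_x$, where $x\mapsto\nu_x'$ is a continuous $G$-map satisfying (a).

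\smallskip
{\em Step 3.} We check (b). Let $F_1,\dots,F_m\geq 0$ be continuous on $Q$ and let $W_l=\{F_l>0\}$. The boxes $\prod_lW_l$ form a base of $Q^m$, and such a box meets $\Delta_mQ$ iff $\bigcap_lGW_l\neq\emptyset$. So we must show that
$$\bigcap_lGW_l\neq\emptyset\iff\lambda'_x(F_1\otimes\dots\otimes F_m)>0\mbox{ for some }x.$$
The sets $GW_l$ belong to $\Inv$. For fine enough $\Po$ both $F_l$ and $F_l^{\Po}$ vanish outside $GW_l$. So if the intersection is empty, then (\ref{formula}) is eventually $0$ for all $x$.

If it is non-empty, choose $g_l\in G$ such that $F=\min_l(F_l\circ g_l)$ is not identically zero. Then $\lambda(F)>0$. Since $\lambda$ and the cells of $\Po$ are invariant, $F_l^{\Po}=(F_l\circ g_l)^{\Po}\geq F^{\Po}$. By (i) and Jensen's inequality, the $\mu$-integral of (\ref{formula}) is
$$\lambda(F_1^{\Po}\cdots F_m^{\Po})\geq\lambda\big((F^{\Po})^m\big)\geq\lambda(F)^m>0.$$
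By uniform convergence the same bound holds for the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dom}]
(1) The flow $Q^m_1(X)=X\times X^{m-1}$ is measured, with $\nu_x=\mu^{m-1}$. By Lemma \ref{kernel} every $Q=Q^m_k(X)$ is measured with respect to its first entry. Permuting the values of each index preserves $Q$, so the same holds for any other entry. Fix an entry and a corresponding map $x\mapsto\nu_x$.

The factor $\{\nu_x:x\in X\}$ of $X$ is distal. Indeed, by Fact \ref{ellis}(3) any point of it proximal to $\nu_x$ equals $\nu_{vx}$ for an idempotent $v$, and $\nu_{vx}=\nu_x$ by (a). Hence $\nu_x$ depends only on $\pi(x)$. By (b), an open box $U\times W$ meets $Q$ iff $\nu_x(W)>0$ for some $x\in U$. Thus an open box meeting $Q$ still meets $Q$ after one of its sides is replaced by an open set with the same $\pi$-image.

Let $O\subseteq\pi[U_0]\cap\pi[U_1]$ be open and non-empty, and put $U_e'=U_e\cap\pi^{-1}[O]$. Then $\pi[U_0']=\pi[U_1']=O$. The box with all sides $U_0'$ meets $Q$, since $Q$ contains the constant tuples. Changing the sides one at a time, we see that every box with sides from $\{U_0',U_1'\}$ meets $Q$.

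(2) Enlarge two disjoint closed sets to open sets with disjoint closures and apply (1).
\end{proof}

\section{From $S(\A)$ to $S(\B)$: embedding the Ellis group}

We return to the combinatorial set-up. First we describe the Ellis group of a single flow $S(\A)$.

\begin{definition}
$S(\A)$ is distally dominated if for some (equivalently, every) minimal left ideal $I$ of $S(\A)$ the map $\pi:I\to Z$ onto the largest distal factor of $I$ is generically injective.
\end{definition}

\begin{lemma}\label{when}
$S(\A)$ is distally dominated in each of the following cases.\\
(1) $S(\A)$ is $\omega$-dependent and has an invariant measure.\\
(2) The minimal left ideals of $S(\A)$ are groups.
\end{lemma}
\begin{proof}
(1) The $G$-map $p\mapsto pu$ pushes the measure to $I$, so Theorem \ref{dom} applies.

(2) Assume $q,q'\in I$ and $pq=pq'$ for some $p\in S(\A)$. Then $(pu)q=(pu)q'$ in the group $I$, so $q=q'$. Thus $I$ is distal and $\pi$ is injective.
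\end{proof}

\begin{proposition}\label{quotient}
Assume $S(\A)$ is distally dominated, and let $\G=uI$ and $\pi:I\to Z$ be as above.\\
(1) $\pi$ maps $\G$ bijectively onto $Z$. We call the topology on $\G$ transferred from $Z$ the distal topology.\\
(2) With the distal topology, $\G$ is a compact Hausdorff left-continuous group, and $\theta(p)=upu$ is a continuous semigroup epimorphism $S(\A)\to\G$.\\
(3) Every homomorphism $h$ from $S(\A)$ to a group satisfies $h=h|_{\G}\circ\theta$. If $h$ is continuous, then $h|_{\G}$ is continuous in the distal topology.\\
(4) The distal topology refines the $\tau$-topology.
\end{proposition}
\begin{proof}
(1) Since $u$ acts trivially on $Z$, we have $\pi[\G]=uZ=Z$. Assume $\beta,\alpha\in\G$ and $\pi(\beta)=\pi(\beta\alpha)$. Multiplying on the left by $p\beta^{-1}$ we get $\pi(p)=\pi(p\alpha)$ for all $p\in I$. So every fiber of $\pi$ contains a pair from the graph of $p\mapsto p\alpha$. By Fact \ref{ellis}(2) and Remark \ref{fiber}, $\alpha=u$.

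(2) We have $\pi(\theta(p))=p\,\pi(u)$, so $\theta$ is continuous. Both $\theta(pq)$ and $\theta(p)\theta(q)$ are mapped by $\pi$ to $pq\,\pi(u)$, so by (1) they are equal. As a continuous surjection between compact Hausdorff spaces, $\theta$ is a quotient map. Hence left-continuity passes to $\G$.

(3) The idempotent $h(u)$ is the identity, so $h(p)=h(upu)$. For continuity, use again that $\theta$ is a quotient map.

(4) Let $B\subseteq\G$ be $\tau$-closed and let $q$ lie in the closure of $B$ in $I$. By Lemma \ref{graph}(2), with $p_t=u$ and $q$ the limit of $\gamma_t\in B$, we have $uq\in B$. Also $\pi(q)=\pi(uq)$. So $\pi[B]=\pi[cl(B)]$ is closed.
\end{proof}

By (3), the pair $(\G,\theta)$ does not depend on $I$ and $u$, up to a unique isomorphism.

\begin{theorem}\label{transfer}
Assume $S(\B)$ is distally dominated, and let $\theta_{\B}:S(\B)\to\Hh$ be the epimorphism onto its Ellis group. Then $\theta_{\B}\circ j$ maps each Ellis group $\G=uI$ of $S(\A)$ isomorphically onto a subgroup of $\Hh$ that is closed in the distal topology. This subgroup does not depend on $I$ and $u$.
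\end{theorem}
\begin{proof}
By Lemma \ref{coheir}, $h=\theta_{\B}\circ j$ is a continuous homomorphism from $S(\A)$ to the group $\Hh$. Since $h(p)=h(upu)$, we have $h[\G]=h[S(\A)]$, and this set is compact. It remains to show that $h$ is injective on $\G$.

Suppose $\alpha\in\G\setminus\{u\}$ lies in the kernel. Let $I_{\B}$ be the minimal left ideal containing $\Hh$, with largest distal factor $\pi_{\B}:I_{\B}\to Z_{\B}$. Define a continuous map $\rho:I_{\B}\to I$ by $\rho(y)=r(y)u$, and let
$$R=\{(y_0,y_1)\in I_{\B}^2:\rho(y_1)=\rho(y_0)\alpha\}.$$
By Fact \ref{ellis}(2), $R$ is closed and disjoint from the diagonal.

Take any $y\in I_{\B}$. Put $\beta=u\,r(y)\,u\in\G$ and
$$y_0=j(u)y,\qquad y_1=j(\beta\alpha\beta^{-1})y.$$
Lemma \ref{coheir} gives $\rho(y_0)=\beta$ and $\rho(y_1)=\beta\alpha\beta^{-1}\beta=\beta\alpha$. So $(y_0,y_1)\in R$. On the other hand, $u$ and $\beta\alpha\beta^{-1}$ lie in the kernel of $h$. Hence $y_0,y_1,y$ have the same image under $\theta_{\B}$. Since $\pi_{\B}=\pi_{\B}\circ\theta_{\B}$ on $I_{\B}$, they lie in the same fiber of $\pi_{\B}$. Thus every fiber of $\pi_{\B}$ contains a pair from $R$, contradicting Remark \ref{fiber}.
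\end{proof}

In case (2) of Lemma \ref{when} this recovers \cite[Theorem 3.1]{mn}. In case (1) we get the following.

\begin{corollary}\label{embed}
Assume the $H$-flow $S(\B)$ is $\omega$-dependent and has an invariant measure. Then $S(\A)$ and $S(\B)$ are distally dominated, and there is a unique map $\iota:\G\to\Hh$ with $\iota\circ\theta_{\A}=\theta_{\B}\circ j$. It is a group monomorphism and, in the distal topologies, a homeomorphism onto a closed subgroup.
\end{corollary}
\begin{proof}
The map $j$ embeds $S(\A)$ into the $G$-flow $S(\B)$, so $S(\A)$ is $\omega$-dependent. The map $r$ pushes the measure to a $G$-invariant measure on $S(\A)$. Now apply Lemma \ref{when}, Proposition \ref{quotient}(3) and Theorem \ref{transfer}.
\end{proof}

\section{The model theoretic set-up}

Say that an $(n+1)$-ary relation $\psi$ {\em realizes all patterns} if for every $m$ and $\varepsilon:[m]^{n+1}\to\{0,1\}$ there are $a^k_i$ such that
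$$\psi(a^1_{i_1},\dots,a^{n+1}_{i_{n+1}})\iff\varepsilon(i_1,\dots,i_{n+1})=1.$$
The theory $T$ is {\em $n$-dependent} if no formula $\psi(y_1;\dots;y_{n+1})$, where the $y_k$ are tuples and parameters are allowed, realizes all patterns in the monster model. This is equivalent to Shelah's definition, and the formulas that do not realize all patterns are closed under Boolean combinations \cite{cpt}. The $1$-dependent theories are the NIP theories.

\begin{lemma}\label{flowdep}
If $T$ is $n$-dependent, then so is the flow $S_{ext,G}(M)$.
\end{lemma}
\begin{proof}
Otherwise some clopen set and its complement form an $n$-independent pair. Let this clopen set be given by $\varphi(G,b)$. The conditions on the points $x_i$ in Definition \ref{dep} are open, so these points can be taken principal. Then the formula $\varphi(y_1\cdots y_{n+1},b)$ realizes all patterns.
\end{proof}

By Lemma \ref{flowdep}, the next three theorems are instances of Theorem \ref{tower}, of Lemma \ref{when} with Proposition \ref{quotient}, and of Corollary \ref{embed}, respectively. Let $\G_M$ denote the Ellis group of $S_{ext,G}(M)$.

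\begin{theorem}\label{A}
Assume $T$ is $n$-dependent. Then $\G_M^{(n)}$ is trivial. So
$$\G_M=\G_M^{(0)}\geq\G_M^{(1)}\geq\dots\geq\G_M^{(n)}=\{u\}$$
is a series of $\tau$-closed normal subgroups whose quotients are compact Hausdorff topological groups. If $G$ is abelian, then $\G_M$ is also nilpotent of class at most $n$.
\end{theorem}

\begin{theorem}\label{B}
Assume $T$ is $n$-dependent and $S_{ext,G}(M)$ has an invariant measure. Then $S_{ext,G}(M)$ is distally dominated. The group $\G_M$ maps bijectively onto the largest distal factor of its minimal left ideal, and $p\mapsto upu$ presents $\G_M$ as the largest group quotient of the semigroup $S_{ext,G}(M)$.
\end{theorem}

\begin{theorem}\label{C}
Assume $T$ is $n$-dependent, $M\prec N$ and $S_{ext,G}(N)$ has a $G(N)$-invariant measure. Then coheir extension induces an embedding $\iota_{M,N}$ of $\G_M$ onto a closed subgroup of $\G_N$, both groups carrying the distal topology.
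\end{theorem}

If $G$ is virtually solvable, then so is every $G(N)$. If $T$ is $\aleph_0$-categorical, then every $G(N)$ is locally finite. In both cases all the groups $G(N)$ are amenable, so Theorem \ref{C} applies to every pair $M\prec N$. Coheir maps compose, hence so do the embeddings $\iota_{M,N}$.

For $n=1$, Theorem \ref{A} and Proposition \ref{quotient}(4) show that the distal topology equals the $\tau$-topology. Theorem \ref{B} then says that $\G_M$ is the externally definable Bohr compactification of $G$. By the results of \cite{cps}, this is the theorem of Chernikov and Simon.

The following consequence was known for NIP fields.

\begin{corollary}\label{field}
Assume $T$ is $n$-dependent and $G$ is the additive group of an infinite field $K$ that is $0$-definable in $M$. Then every minimal left ideal in $S_{ext,G}(M)$ consists of a single, translation invariant type.
\end{corollary}
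\begin{proof}
By Theorem \ref{B} it is enough to show that $\G=\G_M$ is trivial, since a generically injective map onto a point is injective. Suppose it is not. By Theorem \ref{A} the compact group $\G/\G^{(1)}$ is non-trivial. By Proposition \ref{quotient} it is a continuous homomorphic image of $S_{ext,G}(M)$. The image of $G$ in it is dense, so it is abelian. Hence some non-trivial character $\chi:G\to\mathbb R/\mathbb Z$ extends continuously to $S_{ext,G}(M)$.

Let $C=cl(\chi[G])$, and choose non-empty open $U_0,U_1\subseteq C$ with disjoint closures. There is an externally definable set $A$ containing $\chi^{-1}[U_1]$ and disjoint from $\chi^{-1}[U_0]$. Take an uncountable ultrapower $(K^*,A^*)$ of $(K,A)$, and let $\chi^*:K^*\to C$ be the ultralimit of $\chi$.

Fix $m$ and choose $a^k_i\in K^*$ ($k\in[n]$, $i\in[m]$) algebraically independent over the prime field. Put $a_{\bar\imath}=a^1_{i_1}\cdots a^n_{i_n}$. We claim that the homomorphism $x\mapsto(\chi^*(a_{\bar\imath}x))_{\bar\imath}$ has dense image in $C^{[m]^n}$. A character of $C^{[m]^n}$ is given by integers $c_{\bar\imath}$. If it vanishes on the image, then $\sum c_{\bar\imath}a_{\bar\imath}=0$, because $\chi^*$ is non-trivial and $K^*$ is a field. Then each $c_{\bar\imath}$ is zero in $K$, so it annihilates $C$ and the character is trivial. This proves the claim.

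Consequently the relation $y_1\cdots y_{n+1}\in A^*$, with the field product, realizes all patterns. By \L o\'s's theorem so does $y_1\cdots y_{n+1}\in A$, contradicting $n$-dependence.
\end{proof}

We now show that Theorems \ref{A} and \ref{C} are sharp. Let $n\geq 2$, and let $T_n$ be the theory of the Fra\"\i ss\'e limit of the finite $\mathbb F_2$-vector spaces with an alternating $n$-linear form $f$. It eliminates quantifiers and is $n$-dependent (see \cite{ch} for a much more general result). Indeed, linear equations are stable. By multilinearity, every other atomic formula in $n+1$ blocks of variables is a Boolean combination of formulas that each omit a block.

\begin{proposition}\label{example}
Let $V$ be the vector space of a model $M\models T_n$, let $G=V^n$ and $\G=\G_M$. Then $\G^{(n-1)}$ is non-trivial and $|\G|=2^{2^{|M|}}$.
\end{proposition}
\begin{proof}
Every linear functional on $V$ has the form $f(v,b_2,\dots,b_n)$ with $b_k$ in the monster model. So $S_{ext,G}(M)$ maps homomorphically onto the profinite completion of $V$, and hence so does $\G$. This completion has power $2^{2^{|M|}}$, which is also an upper bound for $|\G|$.

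For $s\subsetneq[n]$ let $\Alt_s$ be the space of alternating forms in the variables $(v_i)_{i\in s}$, regarded as functions on $G$. The space $\Alt_\emptyset$ consists of the constants. For $d<n$ let $P_d=\sum_{|s|\leq d}\Alt_s$, and let $P_{-1}=0$. These are closed subspaces of $\mathbb F_2^G$. The group $G$ acts by $(gx)(v)=x(v+g)$, and $gx-x\in P_{d-1}$ for $x\in P_d$. It follows that $X=f+P_{n-1}$ is a distal flow.

By the extension axioms of $T_n$, the forms $f((v_i)_{i\in s},(a_i)_{i\notin s})$, $s\subsetneq[n]$, can be simultaneously prescribed on any finite subspace of $V$ by a choice of $(a_1,\dots,a_n)\in G$. So the orbit of $f$ is dense in $X$, and $X$ is minimal. It is a factor of $S_{ext,G}(M)$, since $f$ is definable. Thus $\G=uI$ acts transitively on $X$.

We prove by induction on $k\leq n-1$ that $\G^{(k)}x\supseteq x+P_{n-1-k}$ for all $x\in X$. As $P_0\neq 0$, this finishes the proof. The case $k=0$ is done. Assume the claim for $F=\G^{(k)}$, where $d=n-1-k\geq 1$. It suffices to show that $x+B\in F^{(1)}x$ whenever $x\in X$, $|s|<d$ and $B\in\Alt_s$.

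Fix $i\in[n]\setminus s$ and let $W$ be a finite subspace of $V$. Choose $a\in V\setminus W$ such that $g_Wx=x$ on $W^n$, where $g_W\in G$ has $a$ at place $i$ and $0$ elsewhere. This is possible because it amounts to finitely many homogeneous linear conditions on $a$. Choose $B_W\in\Alt_{s\cup\{i\}}$ that vanishes on $W^n$ and agrees with $B$ on $W^n$ once $a$ is substituted for $v_i$. By induction there is $\gamma_W\in F$ with $\gamma_Wx=x+B_W$. On $W^n$ we have $\gamma_Wx=x$ and $g_W\gamma_Wx=x+B$.

Pass to a subnet along which $\gamma_W\to q_0$, $g_Wu\to p$ and $g_W\gamma_W\to q$ in $I$. Then $q_0x=px=x$ and $qx=x+B$. By Lemma \ref{graph}(2) the net $\gamma_W$ $\tau$-converges both to $uq_0$ and to $(up)^{-1}(uq)$. These limits lie in $F$ and have the same image in the Hausdorff group $F/F^{(1)}$. Since $F^{(1)}$ is normal in $\G$, it contains $(uq)(uq_0)^{-1}(up)^{-1}$. This element sends $x$ to $x+B$.
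\end{proof}

We leave three questions open for $n\geq 2$. Can the invariant measure on external types in Theorems \ref{B} and \ref{C} be replaced by definable amenability of $G$, as it can for $n=1$ by \cite{cps}? Without any invariant measure, is $\G_M$ a subquotient of $\G_N$ when $T$ is $n$-dependent? Finally, is the group $\G_M^{(1)}$ in Theorem \ref{A} nilpotent also when $G$ is not abelian?

\end{document}
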